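\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\V{\mathbb V}
\newcommand\G{\mathbb G}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\cC{\mathcal C}

\title[A short proof of delocalisation at any slope]{A short proof of delocalisation at any slope\\in the solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lammers and Ott proved that integer-valued height functions with convex Lipschitz potentials, such as the solid-on-solid model, delocalise at high temperature on every periodic planar graph and at every slope.
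Their proof rests on Sheffield's theory of random surfaces.
We give a short proof which uses none of that theory: its only inputs are the inequalities of Holley and FKG, the extremal decomposition of a Gibbs measure, and elementary facts about planar graphs.
The idea is to subtract two independent samples of the same extremal component.
The difference is shift-invariant whatever the slope, and the set on which it is positive must percolate at high temperature but cannot do so in the plane.
One argument covers both delocalisation theorems of Lammers and Ott, and it doubles the range of inverse temperatures in the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on interfaces and height functions}

The solid-on-solid model describes an interface without overhangs between two phases of a three-dimensional system.
A configuration assigns an integer height $\phi_x$ to each vertex of a planar lattice, and has formal weight $\exp(-\beta\sum_{xy}|\phi_y-\phi_x|)$.
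For large $\beta$, a horizontal interface is \emph{localised}: its height fluctuations stay bounded in the infinite-volume limit~\cite{BW82}.
For small $\beta$ the interface is \emph{delocalised}.
This article is about the qualitative form of the latter statement, which says that no Gibbs measure has a shift-invariant gradient.
Since only the gradient is asked to be invariant, tilted interfaces are included.

\subsection{Earlier proofs of delocalisation}

The following results are closest to our subject.
\begin{enumerate}
\item Fr\"ohlich and Spencer~\cite{FS81} established high-temperature delocalisation on $\Z^2$ by a multiscale expansion.
Ott and Schweiger~\cite{OS25} developed this method into a logarithmic lower bound on the variance which is uniform in the boundary condition.
These results are quantitative, and are stated for the square lattice and sufficiently small $\beta$.

\item Sheffield~\cite{She05} built a general theory for convex potentials, based on cluster swapping.
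It yields extremality of ergodic Gibbs measures, and delocalisation at slopes outside the dual lattice.
It also contains a non-coexistence theorem for planar percolation, for which shorter arguments are now available~\cite{DRT19,GHZ25}.
A concise treatment of graph homomorphisms on $\Z^2$ is given in~\cite{CPST21}.

\item Lammers~\cite{Lam22} combined Sheffield's theory with level set percolation to treat symmetric potentials on graphs of maximum degree three.
This argument underlies the proofs of the Berezinskii--Kosterlitz--Thouless transition in~\cite{AHPS21,EL23}.

\item Lammers and Ott~\cite{LO24} treated Lipschitz potentials on periodic planar graphs of any maximum degree $m$.
They ruled out shift-invariant Gibbs measures for symmetric potentials and $\beta\leq(\log2)/m$.
By a second argument, they ruled out Gibbs measures with a shift-invariant gradient for $\beta\leq(\log 2)/(2m)$, without symmetry.
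\end{enumerate}
To our knowledge, the proof in~\cite{LO24} is the only one in that generality.
It imports four results from~\cite{She05}: extremality of ergodic measures, log-concavity of their marginals, non-coexistence, and delocalisation at slopes outside the dual lattice.
The recent work on non-coexistence shortens the third of these and leaves the others in place.

\subsection{An informal description of the proof}

We prove both theorems of Lammers and Ott at once, for $\beta\leq(\log2)/m$, and assume none of the four results.
Suppose that some Gibbs measure has a shift-invariant gradient.
Pick one of its extremal components at random, draw two independent samples $\phi$ and $\phi'$ from this component, and set $\psi:=\phi-\phi'$.
There are three steps.
\begin{enumerate}
\item The field $\psi$ is shift-invariant.
Given the component, it is also symmetric, tail trivial, and positively associated.
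We never need a single measure to be both invariant and extremal, and we never need to define a slope.
This is how Sheffield's theory is avoided.

\item At high temperature, $\{\psi>0\}$ percolates.
Otherwise each vertex is surrounded by a contour on which $\phi\leq\phi'$.
A one-site inequality improves this to stochastic domination of $\phi+1$ by $\phi'$, which is absurd because $\phi$ and $\phi'$ have the same law.

\item In the plane, $\{\psi>0\}$ does not percolate.
Otherwise three infinite clusters would meet at a positive density of places, which Euler's formula forbids.
\end{enumerate}

Several of the ideas are borrowed.
Sampling two replicas from one state is a familiar device.
The study of the sign of $\phi-\phi'$ goes back at least to~\cite{She05}.
The plan of the second step, namely to explore from the outside and gain one unit of height on the contour, is that of~\cite[Section~5]{LO24}; we carry it out with a sharper inequality and Lindeberg's method of replacing one coordinate at a time.
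The third step adapts known arguments, which we prove in the simple form needed here.
It uses Zhang's four arms (see~\cite[Section~11.3]{Gri99}), obtained without lattice symmetry by the arc splitting of Glazman, Harel, and Zelesko~\cite{GHZ25}, and a planar version of the counting argument of Burton and Keane~\cite{BK89,BK91}.
Our contribution is the use of the first step to bypass the theory of ergodic measures and slopes, together with the sharper second step.

The article~\cite{LO24} also proves an FKG inequality for $|\phi|$ and uses it to relate delocalisation to variances in finite volume.
These are separate results, which we neither use nor revisit.

\subsection{Organisation of the article}

Section~\ref{sec:main} defines the model and states the theorem.
Sections~\ref{sec:two}, \ref{sec:perco}, and~\ref{sec:planar} carry out the three steps in order.
The steps are combined at the end of Section~\ref{sec:planar}.

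\section{Main result}
\label{sec:main}

\subsection{Height function models}

The setting is that of~\cite{LO24}.

\begin{definition}[shift-invariant planar graphs]
Let $\cL\subset\R^2$ be a lattice of rank two.
Let $\G=(\V,\mathbb E)$ be a connected graph, drawn in the plane without crossings, such that the drawing is locally finite and preserved by translations in $\cL$.
We call $(\G,\cL)$ a \emph{shift-invariant planar graph}.
Such a graph has finitely many orbits of vertices and edges.
We fix a vertex $r$, and denote by $\Lambda_n$ the ball of radius $n$ around $r$ in the graph distance.
\end{definition}

\begin{definition}[potentials]
A \emph{potential} assigns to each directed edge $xy$ a convex function $V_{xy}:\Z\to\R$ with $\sum_k e^{-\beta V_{xy}(k)}<\infty$ for all $\beta>0$, in such a way that $V_{xy}(k)=V_{yx}(-k)$ and $V_{(x+\theta)(y+\theta)}=V_{xy}$ for $\theta\in\cL$.
It is \emph{Lipschitz} if $|V_{xy}(k+1)-V_{xy}(k)|\leq1$ for all $xy$ and $k$.
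The solid-on-solid model is the case $V_{xy}(k)=|k|$.
\end{definition}

\begin{definition}[Gibbs measures]
Fix $\beta>0$.
A \emph{height function} is an element of $\Z^\V$.
For finite $\Lambda\subset\V$, set
\[
H_\Lambda(\phi):=\sum\nolimits_{xy}V_{xy}(\phi_y-\phi_x),
\]
summing once over each edge that meets $\Lambda$.
For $\xi\in\Z^\V$, let $\gamma_\Lambda(\cdot,\xi)$ be the probability measure proportional to $e^{-\beta H_\Lambda}$ on the height functions which agree with $\xi$ outside $\Lambda$.
A probability measure $\mu$ on $\Z^\V$ is \emph{Gibbs} if, for each finite $\Lambda$, its conditional law given the heights outside $\Lambda$ is $\gamma_\Lambda$.
The set of Gibbs measures is $\cG$.
Those under which the law of $\phi$ is $\cL$-invariant form the set $\cG_\cL$, and those under which the law of the gradient $(\phi_y-\phi_x)_{x,y\in\V}$ is $\cL$-invariant form the larger set $\cG_{\cL(\nabla)}$.
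\end{definition}

\subsection{Statement of the main result}

\begin{theorem}[delocalisation at any slope]
\label{thm:main}
Consider a Lipschitz potential on a shift-invariant planar graph of maximum degree $m$.
If $0<\beta\leq(\log2)/m$, then $\cG_{\cL(\nabla)}=\varnothing$.
In particular, $\cG_\cL=\varnothing$.
\end{theorem}

This contains Theorems~2.5 and~2.6 of~\cite{LO24}.
We do not assume that the potential is symmetric or that the gradient is integrable.

\section{The difference of two samples}
\label{sec:two}

\subsection{Classical background}

An event is \emph{local} if it depends on finitely many heights, and \emph{local convergence} means convergence of the probabilities of local events.
A measure is \emph{tail trivial} if each event that is insensitive to changing finitely many heights has probability $0$ or $1$.
We use two textbook results.

\subsubsection*{The inequalities of Holley and FKG}
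Let $w_1$ and $w_2$ be strictly positive probability measures on a finite product of finite ordered sets of integers, with
$w_1(a\wedge b)\,w_2(a\vee b)\geq w_1(a)\,w_2(b)$ for all $a,b$.
Then $w_2$ stochastically dominates $w_1$~\cite{Hol74}.
If this \emph{lattice condition} holds with $w_1=w_2$, then any two decreasing events are nonnegatively correlated~\cite{FKG71}.
Both statements extend to $\Z^\Lambda$ by truncating the heights.
Convexity of the potential gives
\begin{equation}
\label{eq:lattice}
H_\Lambda(a\wedge b)+H_\Lambda(a\vee b)\leq H_\Lambda(a)+H_\Lambda(b).
\end{equation}
In particular, $\xi\mapsto\gamma_\Lambda(A,\xi)$ is increasing for each increasing event $A$.

\subsubsection*{The extremal decomposition}
Let $\mu\in\cG$, and let $\xi\mapsto\mu^\xi$ be its regular conditional distribution given the tail $\sigma$-algebra.
Then $\mu^\xi$ is a tail trivial Gibbs measure for $\mu$-almost every $\xi$~\cite[Section~7.3]{Geo11}.
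By backward martingale convergence, any increasing sequence of finite sets $\Delta_n$ with union $\V$ satisfies
\begin{equation}
\label{eq:limit}
\gamma_{\Delta_n}(\cdot,\xi)\to\mu^\xi\quad\text{locally, for $\mu$-almost every $\xi$.}
\end{equation}

\subsection{Properties of the difference}

Whenever $(\phi,\phi')$ is a pair of height functions, we write
\[
\psi:=\phi-\phi'.
\]
The law of $\psi$ is \emph{symmetric} if it equals that of $-\psi$, and \emph{positively associated} if any two local decreasing events are nonnegatively correlated.

\begin{lemma}
\label{lem:two}
Let $\mu\in\cG_{\cL(\nabla)}$.
Define $P^\xi:=\mu^\xi\times\mu^\xi$ and $\bar P:=\int P^\xi\,d\mu(\xi)$.
\begin{enumerate}
\item For $\mu$-almost every $\xi$, the law of $\psi$ under $P^\xi$ is symmetric, tail trivial, and positively associated.
\item The law of $\psi$ under $\bar P$ is shift-invariant.
\end{enumerate}
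\end{lemma}

\begin{proof}
(1) Exchanging $\phi$ and $\phi'$ gives symmetry.
The conditional probability of a tail event given $\phi$ is $0$ or $1$, by tail triviality of $\phi'$.
It is also a tail function of $\phi$, and so almost surely constant.
This gives tail triviality.
Finally, by~\eqref{eq:lattice}, the pair $(\phi,-\phi')$ satisfies the lattice condition under $\gamma_\Lambda(\cdot,\xi)\times\gamma_\Lambda(\cdot,\xi)$.
Since $\psi$ is increasing in this pair, it is positively associated, and the property passes to the limit~\eqref{eq:limit}.

(2) Draw $\xi$ from $\mu$, then draw $\phi$ and $\phi'$ independently from $\gamma_\Lambda(\cdot,\xi)$, and let $\rho_\Lambda$ be the resulting law of $\psi$.
Adding a constant to $\xi$ adds it to both samples, so the law of $\psi$ given $\xi$ depends only on the gradient of $\xi$.
The law of this gradient is shift-invariant, as is the potential.
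Hence $\rho_{\Lambda+\theta}$ is the translate of $\rho_\Lambda$ by $\theta$, for each $\theta\in\cL$.
By~\eqref{eq:limit} and dominated convergence, both $\rho_{\Lambda_n}$ and $\rho_{\Lambda_n+\theta}$ converge locally to the law of $\psi$ under $\bar P$.
That law therefore equals its own translate.
\end{proof}

\section{Percolation at high temperature}
\label{sec:perco}

This section is the only place where the temperature and the Lipschitz property matter.
It uses neither planarity nor shift-invariance.
We begin with the one-site inequality.

\begin{lemma}
\label{lem:site}
Let $X$ and $Y$ be independent integer-valued random variables.
Suppose that for each of them, the probabilities of any two consecutive integers differ by a factor of at most two.
Then every bounded increasing $g:\Z\to\R$ satisfies
\[
E[g(X+1)1_{X\leq Y}]\leq E[g(Y)1_{X\leq Y}].
\]
\end{lemma}

\begin{proof}
Telescoping gives
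\[
\big(g(Y)-g(X+1)\big)1_{X\leq Y}=\sum_{j\in\Z}\big(g(j+1)-g(j)\big)\big(1_{X<j<Y}-1_{X=j=Y}\big).
\]
We have $P(X<j)\geq(\frac12+\frac14+\cdots)P(X=j)=P(X=j)$, and likewise $P(Y>j)\geq P(Y=j)$.
By independence, each term on the right has nonnegative expectation.
\end{proof}

A \emph{cluster} of a set of vertices is a connected component of the subgraph it induces, and the set \emph{percolates} if it has an infinite cluster.

\begin{lemma}
\label{lem:perco}
Under the hypotheses of Theorem~\ref{thm:main}, let $\pi\in\cG$ and $P:=\pi\times\pi$.
Then for every $k\in\Z$,
\[
\pi(\phi_r=k)\leq P(\text{$r$ lies in an infinite cluster of $\{\psi>0\}$}).
\]
In particular, $\{\psi>0\}$ percolates with positive probability.
\end{lemma}

\begin{proof}
Fix $n$.
Let $\cC$ be the union of $\V\smallsetminus\Lambda_n$ and all clusters of $\{\psi>0\}\cap\Lambda_n$ that are adjacent to $\V\smallsetminus\Lambda_n$.
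Consider a possible value $C$ of $\cC$ with $r\notin C$.
Split the finite set $\V\smallsetminus C$ into the set $\Gamma$ of vertices with a neighbour in $C$, and the remainder $\Delta$.
Then
\[
A:=\{\cC=C\}=\{\phi>\phi'\text{ on }C\cap\Lambda_n\}\cap\{\phi\leq\phi'\text{ on }\Gamma\}.
\]
We claim that
\begin{equation}
\label{eq:gain}
P(A\cap\{\phi_r\geq k\})\leq P(A\cap\{\phi'_r>k\}).
\end{equation}

The function $F(\eta):=\gamma_\Delta(\{\phi_r>k\},\eta)$ is increasing.
It depends only on $\eta|_\Gamma$, because $r\notin C$ and no edge joins $\Delta$ to $C$.
Moreover $F(\eta+1)=\gamma_\Delta(\{\phi_r\geq k\},\eta)$.
The event $A$ does not involve the heights in $\Delta$, so the Gibbs property turns~\eqref{eq:gain} into
\begin{equation}
\label{eq:gain2}
E[F(\phi+1)1_A]\leq E[F(\phi')1_A].
\end{equation}

To prove~\eqref{eq:gain2}, change the argument of $F$ from $\phi+1$ to $\phi'$ at one vertex of $\Gamma$ after another.
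For the step at $x\in\Gamma$, condition on $\phi$ and $\phi'$ at all other vertices.
Then $\phi_x$ and $\phi'_x$ are independent.
They satisfy the hypothesis of Lemma~\ref{lem:site}, since changing one height by one unit changes the weight by a factor of at most $e^{\beta m}\leq2$.
The event $A$ is now either empty or equal to $\{\phi_x\leq\phi'_x\}$, and the step replaces $g(\phi_x+1)$ by $g(\phi'_x)$ for some bounded increasing function $g$.
By Lemma~\ref{lem:site}, no step decreases the expectation.
This proves~\eqref{eq:gain2}.

Summing~\eqref{eq:gain} over $C$ yields $\pi(\phi_r\geq k)-P(r\in\cC)\leq\pi(\phi_r>k)$, that is, $\pi(\phi_r=k)\leq P(r\in\cC)$.
If $r\in\cC$, then a path in $\{\psi>0\}$ joins $r$ to a vertex at distance $n$.
Now let $n\to\infty$.
\end{proof}

\section{Absence of percolation in the plane}
\label{sec:planar}

In the two lemmas below, $\psi$ is a random height function on a shift-invariant planar graph; no Gibbs property is involved.
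For a finite connected set $B\subset\V$, let $T_B$ be the event that the sets $\{\psi>0\}\smallsetminus B$ and $\{\psi<0\}\smallsetminus B$ have, between them, at least three infinite clusters adjacent to $B$.
This event depends only on the heights outside $B$.
We call $B$ a \emph{junction} if $T_B$ occurs and $\psi=0$ on $B$.

\subsection{Finding three infinite clusters}

\begin{lemma}
\label{lem:three}
Let the law $P$ of $\psi$ be symmetric, tail trivial, and positively associated.
If $\{\psi>0\}$ percolates with positive probability, then $P(T_B)>0$ for some finite connected set $B$.
\end{lemma}

\begin{proof}
By tail triviality, $\{\psi>0\}$ percolates almost surely.
Choose a ball $B=\Lambda_n$ which meets an infinite cluster of this set with probability greater than $1-8^{-4}$.
Let $\partial B$ be the set of edges with exactly one endpoint in $B$.
Contracting a spanning tree of $B$ to a point $b$ arranges these edges in cyclic order around $b$.

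Call $e\in\partial B$ \emph{positive} if its outer endpoint lies in an infinite cluster of $\{\psi>0\}\smallsetminus B$, and define \emph{negative} edges in the same way with $\{\psi<0\}$.
For $I\subset\partial B$, let $q(I)$ be the probability that $I$ contains no positive edge.
Then
\[
q(\partial B)<8^{-4},\qquad q(\{e\})\geq\tfrac12,\qquad q(I\cup I')\geq q(I)\,q(I').
\]
The first inequality holds by the choice of $B$, and the second by symmetry.
The third is positive association, since the events involved are increasing limits of local decreasing events.

Go once around $\partial B$, cutting it into consecutive arcs, and close each arc as soon as its value of $q$ drops below $\frac14$.
Each closed arc has $q\geq\frac14\cdot\frac12=\frac18$, and the leftover arc (possibly empty) has $q\geq\frac14$.
Since $q(\partial B)<8^{-4}$, at least four arcs get closed.
Call the first four $I_1,\dots,I_4$.
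As $q(I_j)<\frac14$, symmetry and a union bound show that, with positive probability, $I_1$ and $I_3$ contain positive edges while $I_2$ and $I_4$ contain negative edges.

On this event, pick four such edges.
Suppose that the two positive edges lead to the same cluster, and that the two negative edges do too.
We then obtain two cycles which cross at $b$ and are otherwise disjoint, contrary to the Jordan curve theorem.
So the four edges lead to at least three clusters, and $T_B$ occurs.
\end{proof}

\subsection{Counting junctions}

\begin{lemma}
\label{lem:count}
If the law $P$ of $\psi$ is shift-invariant, then each finite connected set $B$ is a junction with probability zero.
\end{lemma}

\begin{proof}
Let $D_n$ be the Euclidean disc of radius $n$ centred at the origin.
For large $n$, choose at least $cn^2$ disjoint $\cL$-translates of $B$ which lie in $D_n$ together with their neighbours; here $c>0$ does not depend on $n$.
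Let $s$ be the number of junctions among them.
Let $t$ be the total number of infinite clusters of $\{\psi>0\}$ and $\{\psi<0\}$ that meet $D_n$.
Each such cluster contains an edge leaving $D_n$, so $t\leq c'n$ for a deterministic constant $c'$.

Form the simple bipartite graph which records the adjacencies between the $s$ junctions and the $t$ clusters.
It has at least $3s$ edges.
Because $\psi$ vanishes on junctions, these $s+t$ connected sets are disjoint, so the graph is a minor of $\G$ and hence planar.
By Euler's formula, a simple bipartite planar graph has at most twice as many edges as vertices.
Thus $3s\leq2(s+t)$, that is, $s\leq2t$.
Taking expectations gives
\[
cn^2\,P(\text{$B$ is a junction})\leq2c'n,
\]
and the lemma follows as $n\to\infty$.
\end{proof}

\subsection{The proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu\in\cG_{\cL(\nabla)}$.
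There are countably many finite connected sets, so Lemmas~\ref{lem:two}(2) and~\ref{lem:count} show that $\bar P$-almost surely there is no junction.
We may therefore fix $\xi$ such that $\mu^\xi$ is Gibbs, the conclusion of Lemma~\ref{lem:two}(1) holds, and $P^\xi$-almost surely there is no junction.

By Lemma~\ref{lem:perco}, the set $\{\psi>0\}$ percolates with positive probability under $P^\xi$.
Lemma~\ref{lem:three} then provides a set $B$ with $P^\xi(T_B)>0$.
Given the heights outside $B$, which determine $T_B$, the Gibbs property assigns positive probability to the event that $\phi=\phi'=0$ on $B$.
Hence $B$ is a junction with positive probability under $P^\xi$, a contradiction.
\end{proof}

\begin{thebibliography}{AHPS21}

\bibitem[AHPS21]{AHPS21}
M.~Aizenman, M.~Harel, R.~Peled, and J.~Shapiro, \emph{Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498 (2021).

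\bibitem[BK89]{BK89}
R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem[BK91]{BK91}
R.~M. Burton and M.~Keane, \emph{Topological and metric properties of infinite clusters in stationary two-dimensional site percolation}, Israel J. Math. \textbf{76} (1991), 299--316.

\bibitem[BW82]{BW82}
R.~Brandenberger and C.~E. Wayne, \emph{Decay of correlations in surface models}, J. Stat. Phys. \textbf{27} (1982), 425--440.

\bibitem[CPST21]{CPST21}
N.~Chandgotia, R.~Peled, S.~Sheffield, and M.~Tassy, \emph{Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$}, Comm. Math. Phys. \textbf{387} (2021), 621--647.

\bibitem[DRT19]{DRT19}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion, \emph{Sharp phase transition for random-cluster and Potts models via decision trees}, Ann. of Math. \textbf{189} (2019), 75--99.

\bibitem[EL23]{EL23}
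D.~van Engelenburg and M.~Lis, \emph{An elementary proof of phase transition in the planar XY model}, Comm. Math. Phys. \textbf{399} (2023), 85--104.

\bibitem[FKG71]{FKG71}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem[FS81]{FS81}
J.~Fr\"ohlich and T.~Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. \textbf{81} (1981), 527--602.

\bibitem[Geo11]{Geo11}
H.-O. Georgii, \emph{Gibbs measures and phase transitions}, second ed., De Gruyter, 2011.

\bibitem[GHZ25]{GHZ25}
A.~Glazman, M.~Harel, and N.~Zelesko, \emph{Planar percolation and the loop $\mathrm O(n)$ model}, arXiv:2508.20917 (2025).

\bibitem[Gri99]{Gri99}
G.~Grimmett, \emph{Percolation}, second ed., Springer, 1999.

\bibitem[Hol74]{Hol74}
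R.~Holley, \emph{Remarks on the FKG inequalities}, Comm. Math. Phys. \textbf{36} (1974), 227--231.

\bibitem[Lam22]{Lam22}
P.~Lammers, \emph{Height function delocalisation on cubic planar graphs}, Probab. Theory Related Fields \textbf{182} (2022), 531--550.

\bibitem[LO24]{LO24}
P.~Lammers and S.~Ott, \emph{Delocalisation and absolute-value-FKG in the solid-on-solid model}, Probab. Theory Related Fields \textbf{188} (2024), 63--87; arXiv:2101.05139.

\bibitem[OS25]{OS25}
S.~Ott and F.~Schweiger, \emph{Quantitative delocalization for solid-on-solid models at high temperature and arbitrary tilt}, arXiv:2505.16804 (2025).

\bibitem[She05]{She05}
S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\end{thebibliography}

\end{document}
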